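\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ww}{\mathsf w}
\newcommand{\BS}{\mathbf{BSR}}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bC}{\mathbf C}
\newcommand{\bV}{\mathbf V}
\newcommand{\bv}{\mathbf v}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\begin{document}
\title[Sharp rates for bounded-size rules]{Sharp rates of convergence to the augmented multiplicative coalescent for bounded-size rules}
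\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60C05, 05C80}
\keywords{bounded-size rules, critical window, surplus, total variation, multiplicative coalescent}

\begin{abstract}
In a bounded-size Achlioptas process, each new edge is selected from two random candidates by a rule that does not distinguish between large components. Bhamidi, Budhiraja and Wang proved that in the critical window the rescaled sizes and the surpluses of the components converge, in the sense of finite dimensional distributions, to the standard augmented multiplicative coalescent. We determine how accurate this approximation is. For every rule, the exact sizes and surpluses of the $r$ largest components are within total variation distance $C\sqrt r\,n^{-1/3}$ of rounded Brownian excursion lengths and their point counts, uniformly in $r$. Thus $o(n^{2/3})$ components can be matched to the last vertex. The bound is attained by the \ER{} rule. We also couple the whole process with the coalescent, uniformly on compact time intervals, with an error of order $n^{-1/6}$. This order is optimal for every rule.
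\end{abstract}
\maketitle

\section{Introduction}

A small amount of choice can change the evolution of a random network considerably. The standard setting for this question is the Achlioptas process, in which two random edges on $n$ vertices are offered at each step and a rule decides which one is kept. A \emph{bounded-size rule} looks only at the sizes of the four components involved and treats all sizes above a constant $K$ alike. Always keeping the first edge gives the \ER{} process. Keeping it only if it joins two isolated vertices gives the Bohman--Frieze process \cite{BF}. Spencer and Wormald \cite{SW} showed that every bounded-size rule has a critical time $t_c$ at which a giant component appears.

For the \ER{} process, Aldous \cite{Ald} described the critical window by the excursions of a Brownian motion with parabolic drift. The excursion lengths $X_1>X_2>\cdots$ give the rescaled component sizes, and the numbers $Y_1,Y_2,\dots$ of Poisson points under the excursions give the surpluses. Bhamidi, Budhiraja and Wang \cite{BBW} constructed a Markov process with these marginals, the standard augmented multiplicative coalescent. They proved that it is the limit of every bounded-size rule at finitely many times in the window.

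Their theorem determines a bounded number of component sizes up to an error $o(n^{2/3})$, and it carries no rate. We show that the agreement goes much further.
\begin{enumerate}[(a)]
\item For every rule there are constants $\beta$ and $\theta$ such that the sizes and surpluses of the $r$ largest components can be made \emph{equal} to
\[
\bigl(\lfloor \beta^{-1/3}n^{2/3}X_i+\theta\rfloor,\ Y_i\bigr),\qquad i\le r,
\]
up to the order of ties, except with probability $C\sqrt r\,n^{-1/3}$ (Theorem \ref{thm:tv}). The constant $C$ does not depend on $r$. So the approximation is exact for $r=o(n^{2/3})$, that is, for all components with many more than $n^{2/9}$ vertices.
\item For the \ER{} rule there is a matching lower bound, and the approximation fails completely when $r/n^{2/3}\to\infty$ (Theorem \ref{thm:lower}).
\item For every rule, the whole vector of sizes and surpluses can be coupled with the coalescent, uniformly on a compact time interval, with an error of order $n^{-1/6}$. No coupling does better (Theorem \ref{thm:process}).
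\end{enumerate}

Section \ref{sec:def} defines the models and Section \ref{sec:res} states the results and discusses earlier work. Sections \ref{sec:exc}--\ref{sec:bsr} prove (a) and (b), and Section \ref{sec:coup} proves (c).

\section{Definitions and Notation}\label{sec:def}

\subsection{Notation}
The letters $C,c$ denote positive constants that may change from line to line, and $n$ is assumed to be large. We write $(x)_j=x(x-1)\cdots(x-j+1)$, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. For a measure $\nu$, the total mass is $|\nu|$ and $\nu(f)=\int f\,d\nu$. The abbreviation whp means with probability tending to one, and $U_n=O_P(u_n)$ means that $U_n/u_n$ is tight. The surplus of a connected multigraph is its number of edges minus its number of vertices plus one. For Mecke's formula and the Poincar\'e inequality for Poisson processes, see \cite{LP}.

\subsection{Bounded-size rules}
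We use the continuous time model of \cite{BBW}. Fix $K\ge1$ and $F\subset\{1,\dots,K,\varpi\}^4$. The \emph{class} of a vertex is the size of its component if this is at most $K$. Otherwise the class is $\varpi$ and the vertex is \emph{large}. The multigraph $\BS(t)$ on $[n]$ starts with no edges. Every quadruple $(v_1,\dots,v_4)$ is offered at rate $1/(2n^3)$. The edge $v_1v_2$ is then added if the four classes form an element of $F$, and $v_3v_4$ is added otherwise.

Let $\mathbf x(t)=(x_i(t))$ be the vector of proportions of vertices in the classes. Summing over the edge that is not used, two vertices of classes $i$ and $j$ are joined at rate $\kappa_{ij}(\mathbf x)/n$, and a vertex of class $i$ gets a loop at rate $\kappa_{ii}(\mathbf x)/(2n)$. Here $\kappa_{ij}=\kappa_{ji}$ is a polynomial with
\begin{equation}\label{eq:rates}
x_ix_j\le\kappa_{ij}(\mathbf x)\le2 .
\end{equation}
For $t<t_c$ the susceptibility $n^{-1}\sum_{\cC}|\cC|^2$ converges in probability to a finite limit $s_2(t)$ \cite{SW}. By \cite[Theorem 3.2 and Lemma 6.5]{BBW}, $s_2(t)\sim\alpha/(t_c-t)$ as $t\uparrow t_c$, where $1/\alpha$ is the limit of $\kappa_{\varpi\varpi}(\mathbf x(t_c))$. With $\beta>0$ the second constant of \cite[Theorem 3.2]{BBW}, put
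\[
a=\beta^{-1/3}n^{2/3},\qquad t^\lambda=t_c+\alpha\beta^{2/3}\lambda n^{-1/3}.
\]
Let $\bZ^{(n)}(\lambda)$ be the sequence of pairs (size divided by $a$, surplus) of the components of $\BS(t^\lambda)$, in decreasing lexicographic order and padded with $(0,0)$.

\subsection{The augmented multiplicative coalescent}
Let $B$ be a standard Brownian motion and $B_\lambda(t)=B(t)+\lambda t-t^2/2$. Let $X_1(\lambda)>X_2(\lambda)>\cdots$ be the lengths of the excursions of $B_\lambda$ above its running minimum. Given $B$, let the $Y_i(\lambda)$ be independent Poisson variables whose means are the areas of these excursions. The \emph{standard augmented multiplicative coalescent} $\bZ$ of \cite{BBW} is the Markov process with marginals $\bZ(\lambda)=(X_i(\lambda),Y_i(\lambda))_{i\ge1}$ and the following transitions. From a state $(x_i,y_i)_{i\ge1}$, give vertex $i$ mass $x_i$ and $y_i$ loops. Add edges $ij$ at rate $x_ix_j$ and loops at $i$ at rate $x_i^2/2$, and record the masses and surpluses of the components. The metric used in \cite{BBW} is
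\[
d_{\mathbb U}(z,z')=\Bigl(\sum_i(x_i-x_i')^2\Bigr)^{1/2}+\sum_i|x_iy_i-x_i'y_i'| .
\]

\begin{Theorem}[{\cite[Theorem 3.4]{BBW}}]\label{thm:bbw}
For every bounded-size rule, the finite dimensional distributions of $\bZ^{(n)}$ converge to those of $\bZ$ with respect to $d_{\mathbb U}$.
\end{Theorem}

The metric $d_{\mathbb U}$ depends on the ranking, which is unstable at times when two components have almost the same size. For statements that are uniform in time we use $d^*$, the infimum of $d_{\mathbb U}$ over all ways of reordering the two sequences and inserting terms $(0,0)$. It is at least the $\ell^2$ distance between the ordered size vectors. If the $x_i$ are positive and distinct, then $d^*(z_n,z)\to0$ implies $d_{\mathbb U}(z_n,z)\to0$. Indeed each fixed index is eventually matched with itself, and Scheff\'e's lemma applies.

\section{Results}\label{sec:res}

Given $\theta\in\mathbb R$, call $\lfloor ax+\theta\rfloor$ the \emph{rounded size} of $x>0$. We compare two lists, each in decreasing lexicographic order. The first consists of the pairs (number of vertices, surplus) of the components of $\BS(t^\lambda)$, padded with $(0,0)$. The second consists of the pairs $(\lfloor aX_i(\lambda)+\theta\rfloor,Y_i(\lambda))$. Let $\bC_r$ and $\bar\bC_r$ be their first $r$ terms. Let $P^k$ and $\bar P^k$ be the laws of the sublists of terms with size at least $k$.

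\begin{Theorem}[\textbf{Total variation approximation}]\label{thm:tv}
For every bounded-size rule there is $\theta\in\mathbb R$ with the following property. For each $\lambda\in\mathbb R$ there is $C$ such that, for all large $n$ and all $r\ge1$,
\begin{equation}\label{eq:top}
\dtv(\bC_r,\bar\bC_r)\le C\sqrt r\,n^{-1/3}.
\end{equation}
Moreover, for all $1\le k\le a$ and every set $E$ of lists,
\begin{equation}\label{eq:thr}
\bar P^k(E)-P^k(E)\le Cn^{1/6}k^{-3/4}\,\bar P^k(E)^{1/9}.
\end{equation}
In particular $\dtv(P^k,\bar P^k)\le Cn^{1/6}k^{-3/4}$.
\end{Theorem}

\begin{Theorem}[\textbf{Sharpness}]\label{thm:lower}
For the \ER{} rule $\theta=7/15$. For this rule and each $\lambda\ne0$ there are $c,r_0>0$ such that, for all large $n$ and all $r\ge r_0$,
\[
\dtv(\bC_r,\bar\bC_r)\ge c\min\{1,\sqrt r\,n^{-1/3}\}.
\]
If $r/n^{2/3}\to\infty$, the distance tends to one.
\end{Theorem}

\begin{Theorem}[\textbf{Coupling through the window}]\label{thm:process}
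For every bounded-size rule and all $\lambda_1<\lambda_2$, the processes $\bZ^{(n)}$ and $\bZ$ can be coupled so that
\[
\sup_{\lambda_1\le\lambda\le\lambda_2}d^*\bigl(\bZ^{(n)}(\lambda),\bZ(\lambda)\bigr)=O_P(n^{-1/6}).
\]
For every rule, every $\lambda$ and every coupling, $n^{1/6}d^*(\bZ^{(n)}(\lambda),\bZ(\lambda))$ is bounded away from zero in probability.
\end{Theorem}

Since $\bZ(\lambda)$ has no ties at a fixed time, Theorem \ref{thm:process} contains Theorem \ref{thm:bbw}. It is not an independent proof, because we use Theorem \ref{thm:bbw} to identify constants.

\subsection{Background}
\begin{enumerate}[(a)]
\item \textbf{The \ER{} window.} Enumeration gives local information for this model, see \cite{JKLP,LPW,Pit}. Van der Hofstad, Kager and M\"uller \cite{HKM} proved a local limit theorem for a fixed number of components. Janson and Spencer \cite{JS07} computed the factorial moment densities of the limit, and Hu and Sun \cite{HS} obtained local factorial asymptotics for inhomogeneous kernels. Other constructions of the augmented coalescent, and its convergence as a process for the \ER{} graph, can be found in \cite{BM,CL}.
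\item \textbf{Bounded-size rules.} Riordan and Warnke \cite{RW} determined the size of the largest component on both sides of the window. Kang and Riordan \cite{KR} counted tree components with $o(\sqrt n)$ vertices in the Bohman--Frieze process. They point out that the $n^{-1/2}$ fluctuations of the process are what keeps their method from reaching size $n^{2/3}$. Here those fluctuations shift $\lambda$ by about $n^{-1/6}$. The shift is nearly centred, and this is why it costs only $n^{-1/3}$. We know of no earlier rate of convergence or local limit theorem for general bounded-size rules inside the window.
\item \textbf{Borrowed ideas.} The reduction in Section \ref{sec:bsr} is a variant of the two-round exposure of \cite{RW}; see also \cite{JS12}, and \cite{BBSW} for random graphs built from blocks. Marking components at random is the ghost field of percolation theory \cite{AB}. Components with cycles are counted by Wright's kernel decomposition \cite{Wr}. Section \ref{sec:coup} refines the sandwich argument of \cite{BBW} and uses the sum of squares as in \cite{Ald}.
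\item \textbf{What is not proved.} We do not obtain a total variation bound for the joint law at several times. Theorem \ref{thm:lower} concerns one rule and the normalization of \cite{BBW}, and other rules or finer normalizations might have smaller errors.
\end{enumerate}

\subsection{Organization of the proofs}
Mark each component independently, with a probability that is close to one for large components. The law of the marked components is then an explicit tilt of a Poisson process. This is shown for the Brownian limit in Section \ref{sec:exc} and for a random graph on weighted blocks in Section \ref{sec:block}. Section \ref{sec:comp} compares the two formulas. As both laws have mass one, lower bounds on the discrete probabilities suffice. Section \ref{sec:bsr} reduces a bounded-size rule to the block graph and removes the marks.

\section{Marked excursions}\label{sec:exc}

Fix $h_0\ge1$. For $h\ge1$ put $h_1=h_0+h$ and $s=\sqrt h$. Constants in this section depend on $h_0$ and on a bound for $|\lambda|$, but not on $h$. Let $\bar T$ be the hitting time of $-h$ by $B_\lambda$, and call the excursions before $\bar T$ \emph{marked}. Their lengths add up to $\bar T$. Define
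\[
\bar\mu_0(dx)=(2\pi)^{-1/2}x^{-5/2}e^{-\lambda^2x/2}dx,\qquad \omega(x)=e^{-h_0x}-e^{-h_1x},\qquad\bar\mu=\omega\bar\mu_0 .
\]
The function $\bar G(h,y)=hy+\lambda y^2/2-y^3/6$ is maximal over $y\ge0$ at $\bar y(h)=\lambda+\sqrt{\lambda^2+2h}$. Call the maximum $\bar g(h)$, so that $\bar g'=\bar y$. Put $\bar y_i=\bar y(h_i)$ and
\[
\bar\Phi(y)=\bar g(h_0)+\bar G(h_1,y)-\bar g(h_1).
\]
Direct integration gives $\int x\,d\bar\mu=\bar y_1-\bar y_0$.

Let $\ww_\ell=\E\mathcal B^\ell/\ell!$, where $\mathcal B$ is the area of a Brownian excursion of length one. These are Wright's constants \cite{Sp,Jan}. We have $\sum_\ell\ww_\ell t^\ell\sim\frac12t^2e^{t^2/24}$ as $t\to\infty$ \cite[Section 3]{JS07}, and therefore
\begin{equation}\label{eq:wright}
\sum_{\ell\ge1}\ell^3\ww_\ell x^{3\ell/2}\le C(x\wedge1)^{3/2}e^{x^3/12}.
\end{equation}

For a measure $\nu$ and functions $r_\ell\ge0$, $\ell\ge1$, define a measure $\QQ[\nu,r_\ell]$ on configurations of pairs $(x,\ell)$ by
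\[
\int f\,d\QQ=\sum_{j\ge0}\frac1{j!}\sum_{\ell_1,\dots,\ell_j\ge1}\int\E f\bigl(\mathcal N\times\{0\}\cup\{(x_i,\ell_i)\}_{i\le j}\bigr)\prod_{i\le j}r_{\ell_i}(x_i)\,\nu(dx_i).
\]
Here $\mathcal N$ is a Poisson process with intensity $\nu$.

Part (ii) of the next lemma is essentially in \cite{JS07}, and part (iii) in \cite{MR}.

\begin{Lemma}\label{lem:exc}
Let $(x_j,\ell_j)$ be the lengths and point counts of the marked excursions.
\begin{enumerate}[\upshape(i)]
\item Their law is $e^{\bar\Phi(\bar T)}\,\QQ[\bar\mu,\ww_\ell x^{3\ell/2}]$.
\item Their $j$-th factorial moment measure is $e^{\bar G(h_0,x_1+\dots+x_j)}\prod_{i\le j}\ww_{\ell_i}x_i^{3\ell_i/2}\bar\mu(dx_i)$.
\item Given $\bZ(\lambda)$, the excursions are marked independently, with probabilities $1-e^{-hX_i}$.
\item $\|\bar T-\bar y_1\|_p\le C_ps^{-1/2}$ for every $p$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $F_\lambda(y)=y^3/6-\lambda y^2/2+\lambda^2y/2$, and let $-u_j$ be the level of the $j$-th excursion. By Girsanov's theorem and integration by parts, the law of $B_\lambda$ stopped at $\bar T$ has density
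\begin{equation}\label{eq:girs}
e^{-\lambda h+h\bar T-F_\lambda(\bar T)}\prod_je^{\mathrm{area}_j-u_jx_j}
\end{equation}
with respect to Brownian motion stopped at $-h$. Under the latter law the $(u_j,x_j)$ form a Poisson process on $[0,h]\times(0,\infty)$ with intensity $(2\pi)^{-1/2}x^{-3/2}du\,dx$. The factor $e^{\mathrm{area}}$ turns the Poisson probability of $\ell$ points into $\mathrm{area}^\ell/\ell!$, whose mean is $\ww_\ell x^{3\ell/2}$. What remains of \eqref{eq:girs} is
\[
e^{-\lambda h+\bar G(h_1,\bar T)}\prod_je^{-(u_j+h_0+\lambda^2/2)x_j}.
\]
Absorbing the product into the intensity gives $x$-marginal $\bar\mu$ and the constant $\exp(-\int_{h_0}^{h_1}\sqrt{\lambda^2+2u}\,du)$. This proves (i).

Adding excursions of total length $y$ changes the first factor of \eqref{eq:girs} into $e^{-F_\lambda(y)}$ times the same factor for $\lambda-y$. So Mecke's formula gives (ii). By \eqref{eq:girs}, given the $(x_j,\ell_j)$, the $u_j$ are independent exponential variables of rates $x_j$, conditioned to be at most $h$. Letting $h\to\infty$ gives (iii).

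Finally, $B_\lambda(\bar T)=-h$ can be rewritten as
\[
\tfrac12(\bar T-\bar y_1)\bigl(\bar T-\lambda+\sqrt{\lambda^2+2h_1}\bigr)=B(\bar T)-h_0 .
\]
Hence $|\bar T-\bar y_1|\le C(1+|B(\bar T)|)/(\bar T+s)$. The law of $\sup_ts^{1/2}|B(t)|/(t+s)$ does not depend on $s$ and has all moments, which gives (iv).
\end{proof}

\begin{Lemma}\label{lem:mom}
Give the marked excursions independent labels $A_j$, the law of $A_j$ depending only on $x_j$. Let $\tilde\mu(dx,dA)$ be the corresponding extension of $\bar\mu$. The following hold also for $h=\infty$.
\begin{enumerate}[\upshape(i)]
\item The $j$-th factorial moment measure of the points $(x_i,A_i)$ is at most $C_j\tilde\mu^{\otimes j}$. If each point is weighted by $\ell_i^3$, it is at most $C_j((x\wedge1)^{3/2}\tilde\mu)^{\otimes j}$.
\item For even $p$ and $\tilde\mu$-integrable $\psi$,
\[
\Bigl\|\sum_{\ell_j=0}\psi(x_j,A_j)-\tilde\mu(\psi)\Bigr\|_p+\Bigl\|\sum_{\ell_j\ge1}|\psi(x_j,A_j)|\Bigr\|_p\le C_p\bigl(\|\psi\|_{L^2(\tilde\mu)}+\|\psi\|_{L^p(\tilde\mu)}\bigr).
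\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\Theta(y)=e^{\bar G(h_0,y)}$. Part (i) follows from Lemma \ref{lem:exc}(ii) and \eqref{eq:wright}, since $\Theta(y)e^{y^3/12}$ is bounded.

Expand the $p$-th power of the first sum in (ii). Its mean is a sum, over the partitions $\pi$ of $[p]$, of
\[
\int\Bigl(\prod_{S\in\pi,\,|S|=1}\Delta_{x_S}\Bigr)\Theta\Bigl(\sum_{S\in\pi,\,|S|>1}x_S\Bigr)\prod_{S\in\pi}\psi(x_S,A_S)^{|S|}\,\tilde\mu(dx_S,dA_S),
\]
where $\Delta_xf(y)=f(y+x)-f(y)$. All derivatives of $\Theta$ are bounded on $[0,\infty)$. So each singleton contributes at most $C\int x|\psi|\,d\tilde\mu\le C\|\psi\|_{L^2(\tilde\mu)}$, because $\int x^2d\bar\mu\le C$. Every other part contributes $\int|\psi|^{|S|}d\tilde\mu$. The second sum is treated in the same way, using (i).
\end{proof}

\begin{Lemma}\label{lem:count}
For $\delta\le1$, $r\ge1$ and $p\ge1$, we have $\E\#\{i:X_i\ge\delta\}\le C\delta^{-3/2}$ and $\PP(X_r<\delta)\le C_p(r^{2/3}\delta)^p$.
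\end{Lemma}

\begin{proof}
The first bound is Lemma \ref{lem:mom}(i). For the second, cut $[0,\delta^{-1/2}]$ into intervals of length $2\delta$. The drift is at least $-C\delta^{-1/2}$. So on each interval, independently and with probability at least $c$, the process $B_\lambda$ stays above its initial value during the whole second half. That half then lies in an excursion of length at least $\delta$. Hence $\sum_{X_i\ge\delta}X_i\ge c\delta^{-1/2}$, except with probability $Ce^{-c\delta^{-3/2}}$.

If $X_r<\delta$, this sum is at most $r^{1/3}+\sum_{X_i\ge r^{-2/3}}X_i$. The latter has $L^{2p}$ norm $O(r^{1/3})$ by Lemma \ref{lem:mom}. Now apply Markov's inequality.
\end{proof}

\section{A random graph on weighted blocks}\label{sec:block}

Consider finitely many \emph{blocks}. Block $i$ has an integer \emph{weight} $w_i$ and an integer \emph{mass} $m_i$ with $1\le w_i\le m_i$. Its \emph{type} is $(w_i,m_i)$, and $n_\tau$ blocks have type $\tau=(w,m)$. Given $q>0$, put independent Poisson numbers of edges between blocks $i$ and $j$, with mean $qw_iw_j$, and of loops at $i$, with mean $qw_i^2/2$. The size of a component is its total mass. Define
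\begin{gather*}
\Pi(\tau)=qn_\tau w,\qquad\chi=\Pi(w)-1,\qquad\gamma=\Pi(m),\qquad\sigma^2=\Pi(w^2),\\
b=(q\sigma)^{-2/3},\qquad\hat a=\gamma b,\qquad\hat\lambda=qb^2\chi .
\end{gather*}
A further parameter $\hat\theta$ is defined in the proof of Lemma \ref{lem:llt}. It is a smooth function of the moments of $\Pi$ of orders one to four.

In this section and the next, $\lambda=\hat\lambda$, and $a$ and $\theta$ are any numbers satisfying the conditions below. Here $d$ is a sufficiently large absolute constant, and all other constants depend only on $C_0$ and $K$.
\begin{enumerate}[(R1)]
\item $C_0^{-1}\le qn\le C_0$ and $\sum_im_i^d\le C_0n$. Also $n_\tau\ge n/C_0$ for the three types $(K+1,K+1)$, $(K+2,K+2)$ and $(K+1,K+2)$.
\item $|\hat\lambda|\le C_0$ and $|a/\hat a-1|+|\theta-\hat\theta|\le C_0n^{-1/3}$.
\item Independently of the edges, block $i$ is declared \emph{defective} with probability at most $C_0m_i^2/n$.
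\end{enumerate}
In particular $a\asymp b\asymp n^{2/3}$ and $|\chi|\le Cn^{-1/3}$.

Mark each component of size $k$ independently with probability $1-e^{-hk/a}$. Fix an integer $k_0$ with $n^{2/9}\le k_0\le a$, and put $\delta=k_0/a$. Let $P_h(E)$ be the probability that the sizes and surpluses of the marked components of size at least $k_0$ form a list in $E$, and that no marked component contains a defective block. Let $\bar P_h$ be the law of the list of rounded sizes and point counts of the marked excursions with rounded size at least $k_0$.

\begin{Proposition}\label{prop:main}
Assume \textup{(R1)--(R3)} and $h\delta\ge1+\frac32\log(1/\delta)$. Then for every $E$,
\[
P_h(E)\ge\bar P_h(E)-Cn^{-1/3}(\delta^{-3/4}+h^{2/3})\,\bar P_h(E)^{1/4}.
\]
\end{Proposition}

The proof is in Section \ref{sec:comp}. The bound is trivial if $h>n^{1/2}$, so we assume from now on that
\[
\eps:=sn^{-1/3}\le n^{-1/12}.
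\]
Note that $h/a\asymp\eps^2$.

\subsection{The law of the marked components}
A \emph{composition} $A$ is a nonempty finite multiset of types. Write $\nu_\tau(A)$ for its multiplicities, $W(A)$ for its weight and $M(A)$ for its mass. A multigraph on the elements of $A$ has \emph{value} $q^{\#\text{edges}}\prod_iw_i^{\deg i}$ times the compensation factor $1/(2^{\#\text{loops}}\prod(\text{multiplicity})!)$. Let $c_\ell(A)$ be the total value of the connected multigraphs with surplus $\ell$. Cayley's formula gives $c_0(A)=q^{|A|-1}W^{|A|-2}\prod_iw_i$, where $W=W(A)$. Define
\[
\mu_0(A)=c_0(A)e^{-|\Pi|W}\prod_\tau\frac{n_\tau^{\nu_\tau(A)}}{\nu_\tau(A)!}=\frac{\PP(\cP_W=A)}{qW^2},\qquad\mu(A)=\omega(M(A)/a)\,\mu_0(A).
\]
Here $\cP_W$ is a Poisson multiset of types with intensity $W\Pi$. Write $\mu_0[k]$ and $\mu[k]$ for the sums over $M(A)=k$. Put
\[
p_\tau(h,y)=1-e^{-hm/a-qbyw},\qquad G(h,y)=\sum_\tau n_\tau\Bigl(\frac{hm}a+qbyw-p_\tau(h,y)\Bigr)-\frac{qb^2y^2}2 .
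\]
The function $\partial_yG=qb(\sum_\tau n_\tau wp_\tau-by)$ is concave in $y$ and positive at $0$, so it has a unique positive zero $y(h)$. Put $g(h)=G(h,y(h))$, $y_i=y(h_i)$ and $\Phi(y)=g(h_0)+G(h_1,y)-g(h_1)$.

Consider the branching process in which an individual of weight $w$ has offspring $\cP_w$. Started from type $\tau$, its total progeny has composition $A$ with probability $\nu_\tau(A)\mu_0(A)/n_\tau$. Conditioning on the first generation gives
\[
\sum_A\nu_\tau(A)\mu_0(A)e^{-hM(A)/a}=n_\tau\bigl(1-p_\tau(h,y(h))\bigr).
\]
Let $M_*=\sum_im_i$. Since $g'(h)=\sum_\tau n_\tau mp_\tau(h,y(h))/a$, it follows that
\begin{equation}\label{eq:means}
\begin{gathered}
\mu(\nu_\tau)=n_\tau\bigl(p_\tau(h_1,y_1)-p_\tau(h_0,y_0)\bigr),\qquad\mu(W)=b(y_1-y_0),\\
|\mu|=hM_*/a-g(h_1)+g(h_0).
\end{gathered}
\end{equation}

For a configuration $(A_j,\ell_j)$ put $\nu_\tau=\sum_j\nu_\tau(A_j)$, $T=\sum_jW(A_j)/b$, $p_\tau=p_\tau(h_1,T)$ and
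\[
R=\prod_\tau\rho(n_\tau,p_\tau,\nu_\tau),\qquad\rho(N,p,\nu)=\frac{(N)_\nu}{N^\nu}(1-p)^{N-\nu}e^{Np}.
\]
Sums and products over $\tau$ are always over the types with $n_\tau\ge1$.

\begin{Lemma}\label{lem:law}
The compositions and surpluses of the marked components have law $R\,e^{\Phi(T)}\,\QQ[\mu,c_\ell/c_0]$.
\end{Lemma}

\begin{proof}
Let $M=\sum_jM(A_j)$. Up to the symmetry factor of the configuration, the blocks can be chosen in $\prod_\tau(n_\tau)_{\nu_\tau}/\prod_{j,\tau}\nu_\tau(A_j)!$ ways. The mean number of edges that touch them is $|\Pi|bT-qb^2T^2/2$. No other component is marked with probability $e^{-h(M_*-M)/a}$. So, up to the same symmetry factor, the configuration has probability
\[
\prod_j\mu(A_j)\frac{c_{\ell_j}(A_j)}{c_0(A_j)}\cdot\prod_\tau\frac{(n_\tau)_{\nu_\tau}}{n_\tau^{\nu_\tau}}\cdot e^{qb^2T^2/2+h_1M/a-hM_*/a}.
\]
The middle product equals $R\exp(G(h_1,T)-qb^2T^2/2-h_1M/a)$. By \eqref{eq:means}, $G(h_1,T)-hM_*/a=\Phi(T)-|\mu|$.
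\end{proof}

\subsection{Trees}
Let $P_W(z)$ be the probability that the types in $\cP_W$ add up to $z\in\mathbb Z^2$. Put $z^\circ=(z-W\Pi(w,m))/\sqrt W$ and $\nabla_\tau f(z)=f(z-\tau)-f(z)$. Let $J_k$ be the interval of those $x$ with rounded size $k$.

\begin{Lemma}\label{lem:llt}
\textup{(i)} $|\nabla_\tau^jP_W(z)|\le Cm^8W^{-1-j/2}(1+|z^\circ|)^{-8}$ for $j=1,2$ and $\tau=(w,m)$.

\textup{(ii)} There is a constant $k_*$ such that, for $k\ge k_*$,
\[
|\mu_0[k]-\bar\mu_0(J_k)|\le Cnk^{-5/2}(n^{-1/3}+k^{-3/2}).
\]
\end{Lemma}

\begin{proof}
The characteristic function of $P_W$ is $e^{W\varphi(t)}$, where $\varphi(t)=\sum_\tau\Pi(\tau)(e^{it\cdot\tau}-1)$. The three types in (R1) generate $\mathbb Z^2$, so $\operatorname{Re}\varphi(t)\le-c|t|^2$ on $[-\pi,\pi]^2$. Apply Fourier inversion to $(e^{it\cdot\tau}-1)^je^{W\varphi(t)}$, centre, replace $t$ by $t/\sqrt W$, and integrate by parts eight times. This gives (i).

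Taylor expansion of $\varphi$ in the same integral gives the Edgeworth expansion (compare \cite[Theorem 22.1]{BR})
\[
P_W(z)=W^{-1}\sum_{j=0}^2W^{-j/2}\mathsf q_j(z^\circ)\,\mathfrak n(z^\circ)+O\bigl(W^{-5/2}(1+|z^\circ|)^{-8}\bigr).
\]
Here $\mathfrak n$ is the centred normal density whose covariance is the second moment matrix of $\Pi$. Also $\mathsf q_0=1$, and $\mathsf q_j$ is a polynomial with the parity of $j$, whose coefficients are smooth in the moments of $\Pi$. The error is uniform, since only the bound on $\operatorname{Re}\varphi$ and finitely many moments are used.

Now $q\mu_0[k]=\sum_{W\le k}W^{-2}P_W(W,k)$. The error terms, and the terms with $|k-\gamma W|>k/2$, contribute $O(k^{-4})$. For the others write $t=k^{-1/2}$, $v=\chi\sqrt k$ and $W=k(1-ut)/\gamma$. Then $|ut|\le1/2$, the values of $u$ have spacing $\gamma t$, and
\[
z^\circ=\Bigl(-v\sqrt{(1-ut)/\gamma},\ u\sqrt{\gamma/(1-ut)}\Bigr).
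\]
The main term of $W^{-2}P_W(W,k)$ is $k^{-3}f(u,v,t)$, where $f$ is smooth and $f(-u,-v,-t)=f(u,v,t)$. Expanding in $t$,
\[
f=f_0+tf_1+t^2f_2+O\bigl(t^3e^{-c(u^2+v^2)}\bigr),
\]
where each $f_j(u,v)$ is a polynomial times a Gaussian. By Poisson summation, the Riemann sums in $u$ equal $I_j(v)=\int f_j\,du$ up to $O(t^3)$. As $I_1$ is odd, $tI_1(v)=O(|\chi|)$. Also $t^2I_2(v)=I_2(0)/k+O(|\chi|)$, and $I_0$ is a Gaussian marginal. With $\vartheta=I_2(0)/I_0(0)$ we obtain
\[
\mu_0[k]=\frac{\hat a^{3/2}}{\sqrt{2\pi}}k^{-5/2}\Bigl(e^{-\lambda^2k/2\hat a}+\frac\vartheta k+O(|\chi|+k^{-3/2})\Bigr).
\]
On the other hand,
\[
\bar\mu_0(J_k)=\frac{a^{3/2}}{\sqrt{2\pi}}k^{-5/2}\Bigl(e^{-\lambda^2k/2a}+\frac{5(\theta-1/2)}{2k}+O(k^{-2}+a^{-1})\Bigr).
\]
Define $\hat\theta=\frac12+\frac25\vartheta$. Then (ii) follows from (R2).
\end{proof}

Put $\Xi(W)=nW^{-5/2}e^{-h_0W/a}\min(1,\eps^2W)$. Then
\begin{equation}\label{eq:Xi}
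\sum_WW^j\,\Xi(W)\le C_j(n\eps)^j\quad(j=1,2,\dots),\qquad\sum_WW^{2/3}\,\Xi(W)\le Cn\eps^{5/3}.
\end{equation}
For a function $\psi$ of compositions write $\langle\psi\rangle_W=\Xi(W)^{-1}\sum_{W(A)=W}\psi(A)\mu(A)$.

\begin{Lemma}\label{lem:bridge}
Let $f$ be a function of the type and $f^\circ(A)=\sum_\tau\nu_\tau(A)f(\tau)-W(A)\Pi(f)$. For $p\ge2$, $j\ge1$ and $\tau=(w,m)$,
\begin{gather*}
\langle1\rangle_W\le C,\qquad\langle(\nu_\tau)_j\rangle_W\le C_jm\,(W\Pi(\tau))^j,\\
\langle|f^\circ|^p\rangle_W\le C_p\bigl((W\Pi(f^2))^{p/2}+W\Pi(m|f|^p)\bigr).
\end{gather*}
\end{Lemma}

\begin{proof}
Since $M\ge W$, we have $\omega(M/a)\le C(M/W)e^{-h_0W/a}\min(1,\eps^2W)$. Hence for $\psi\ge0$,
\begin{equation}\label{eq:bridge}
\langle\psi\rangle_W\le CW^{-1/2}\,\E\bigl[M(\cP_W)\psi(\cP_W);\,W(\cP_W)=W\bigr].
\end{equation}
Split $\cP_W$ into three independent copies of $\cP_{W/3}$. Let $M_i$ and $f^\circ_i$ be their masses and their centred sums of $f$. On the event in \eqref{eq:bridge}, $M|f^\circ|^p\le C\sum_{i,l}M_i|f_l^\circ|^p$. Each term is independent of one of the three copies. By (R1), the weight of that copy takes any given value with probability at most $CW^{-1/2}$. Mecke's formula gives $\E M_i|f_l^\circ|^p\le CW(\E|f^\circ_l|^p+\Pi(m|f|^p))$, and Rosenthal's inequality gives the last bound. The same argument bounds $\langle1\rangle_W$. For $(\nu_\tau)_j$, first remove $j$ points of type $\tau$ by Mecke's formula.
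\end{proof}

\subsection{Cycles}
Let $W_j(A)$ be the sum of the $j$-th powers of the weights in $A$.

\begin{Lemma}\label{lem:cycles}
For every composition $A$ and every $\ell\ge1$, with an absolute constant $C$,
\[
\frac{c_\ell(A)}{c_0(A)}\ge\ww_\ell\,(q^2W^2W_2)^{\ell/2}\Bigl(1-C\ell^2\frac{W_4}{W^{3/2}}\Bigr).
\]
\end{Lemma}

\begin{proof}
A connected multigraph with surplus $\ell$ consists of a core of minimum degree two on a subset $A'$, and a forest rooted at $A'$. These forests have total value
\[
q^{|A\setminus A'|}\,W(A')\,W^{|A\setminus A'|-1}\prod_{i\notin A'}w_i .
\]
Put $\mathsf v=2\ell-2$ and $\mathsf e=3\ell-3$. We keep only the cores with $\mathsf v$ vertices of degree three and $j\ge1$ vertices of degree two. They are cycles if $\ell=1$, and subdivisions of connected cubic multigraphs otherwise. On given sets of vertices their compensation factors add up to $\mathsf v!\,j!\,\mathsf u_{\ell,j}$, where
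\[
\mathsf u_{1,j}=\frac1{2j},\qquad\mathsf u_{\ell,j}=\mathsf u_\ell\binom{j+\mathsf e-1}{\mathsf e-1}\quad(\ell\ge2).
\]
Here $\mathsf v!\,\mathsf u_\ell$ is the sum of the compensation factors of the connected cubic multigraphs on $[\mathsf v]$.

Let $\mathcal I_{\mathsf e}=\int_0^\infty u^{\mathsf e}e^{-u^2/2}du$. Wright's formula \cite{Wr,JKLP,Jan} states that $\ww_1=\sqrt{\pi/8}=\mathcal I_0/2$ and, for $\ell\ge2$,
\[
\ww_\ell=\frac{2^{(1-\mathsf e)/2}\sqrt\pi}{\Gamma(\mathsf e/2)}\,\mathsf u_\ell=\frac{\mathcal I_{\mathsf e}}{(\mathsf e-1)!}\,\mathsf u_\ell .
\]
Thus $j\,\mathsf u_{\ell,j}\ge\ww_\ell j^{\mathsf e}/\mathcal I_{\mathsf e}$ in both cases. Bound $W(A')$ below by the weight of the vertices of degree two. With $v_2=W_2/W$, this gives
\begin{equation}\label{eq:core}
\frac{c_\ell(A)}{c_0(A)}\ge q^\ell Wv_2^{\mathsf v+1}\frac{\ww_\ell}{\mathcal I_{\mathsf e}}\sum_{j\ge1}j^{\mathsf e}\pi_j .
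\end{equation}
Here $\pi_j$ is the probability that $\mathsf v+j$ independent elements of $A$ are distinct, when $\mathsf v+1$ of them have law $w_i^2/W_2$ and the others have law $w_i/W$.

Put $v_4=W_4/W$ and $\iota=(\mathsf v+j)v_4/W$. Two given samples coincide with probability at most $v_4/W$, and with probability $v_2/W$ if both are of the second kind. So the coincidence probabilities add up to at most $j^2v_2/(2W)+2\ell\iota$. If $\iota\le1/16$, apply the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS} with parameters equal to $1+8\iota$ times these probabilities. With $\Delta=\sqrt{v_2/W}$ and $u=j\Delta$ it gives
\[
\pi_j\ge e^{-u^2/2}\bigl(1-C\iota(\ell+u^2)\bigr),
\]
and this is trivial if $\iota>1/16$. Moreover $\iota\le v_4W^{-1/2}(u+2\ell)$.

The function $u^{\mathsf e}e^{-u^2/2}$ is unimodal with maximum at most $C\mathcal I_{\mathsf e}$. So its Riemann sum of mesh $\Delta$ is $\mathcal I_{\mathsf e}(1+O(\Delta))$. Also $\mathcal I_{\mathsf e+i}\le C\ell^{i/2}\mathcal I_{\mathsf e}$ for $i\le3$. We may assume that $\Delta\le v_4W^{-1/2}\le1$, and then
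\[
\sum_jj^{\mathsf e}\pi_j\ge\Delta^{-\mathsf e-1}\,\mathcal I_{\mathsf e}\,(1-C\ell^2v_4W^{-1/2}).
\]
Insert this in \eqref{eq:core}.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:comp}

Put $\eta_0=n^{-1/3}\delta^{-3/4}$. Since $k_0\ge n^{2/9}$, we have $\eta_0\le C$.

\subsection{Attaching compositions to excursions}
Let $C_1=1+C_0^2$, $h_0=500C_1$ and $k_1=\lfloor a\log n/(4C_1)\rfloor$. Sizes above $k_1$ have mass $O(n^{-100})$ under $\mu$ and $\bar\mu$. We have $|(\log\omega)'(x)|\le h_0+x^{-1}e^{-hx/2}$. So Lemma \ref{lem:llt}(ii) gives, for $k\ge k_*$,
\begin{equation}\label{eq:ratio}
\Bigl|\frac{\mu[k]}{\bar\mu(J_k)}-1\Bigr|\le Ce^{C_1k/a}(n^{-1/3}+k^{-3/2})+Ck^{-1}e^{-hk/2a}.
\end{equation}
For $k\ge k_0$ the right side is at most $Cn^{-1/3}e^{C_1k/a}$, by the assumptions on $k_0$ and $h$. Define
\[
\phi_k=\mu[k]/\bar\mu(J_k)\ \ (k_0\le k\le k_1),\qquad\phi_k=\phi_*\ \ (k_0/2\le k<k_0),\qquad\phi_k=1\ \ (k<k_0/2).
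\]
Put $\mu^*(A)=\mu(A)/\phi_{M(A)}$ if $M(A)\le k_1$, and $\mu^*(A)=0$ otherwise. Choose $\phi_*$ so that $\mu^*(M)=\mu(M)$. The sizes $k\ge k_0$ change $\mu(M)$ by $O(n^{-1/3}a\delta^{-1/2})$, while the sizes in $[k_0/2,k_0)$ contribute at least $ca\delta^{-1/2}$ to it. Hence $\phi_*=1+O(n^{-1/3})$. Consequently $|\phi_k-1|\le1/2$ and
\begin{equation}\label{eq:chi}
\sum_A\bigl(\mu^*(A)/\mu(A)-1\bigr)^2\mu(A)\le C\eta_0^2 .
\end{equation}

We next define a map $k^*$ that sends $\bar\mu$ to the sizes $\mu^*[k]$. On $J_k$ with $k_0\le k\le k_1$ put $k^*=k$, and to the right of $J_{k_1}$ put $k^*=0$. To the left of $J_{k_0}$, let $k^*$ be the nondecreasing map into $\{0,\dots,k_0-1\}$ with $\bar\mu(k^*=k)=\mu^*[k]$ for $1\le k<k_0$. It exists because $\bar\mu$ has infinite mass near zero.

The density of $x^{3/2}\bar\mu$ is decreasing. So \eqref{eq:ratio} gives, for $k_*\le k<k_0$,
\[
\sum_{k\le j<k_0}|\mu^*[j]-\bar\mu(J_j)|\le C(1+kn^{-1/3})\,\bar\mu(J_k).
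\]
The density of $\bar\mu$ changes by a bounded factor on each interval $[x,2x]$ with $x\le2$. Thus, after increasing $k_*$, the point where $k^*$ reaches $k$ is within $C(1+kn^{-1/3})/a\le C\sqrt k/a$ of $k/a$. Therefore
\begin{equation}\label{eq:quant}
|k^*(x)-ax|\le C\sqrt{k^*(x)+ax}\qquad\text{for all $x$ up to the right end of $J_{k_1}$.}
\end{equation}

Now take the marked excursions $(x_j,\ell_j)$. Attach to them independent compositions $A_j$ with laws $\mu(\,\cdot\mid M=k^*(x_j))$, and put $A_j=\emptyset$ if $k^*(x_j)=0$. Functions of compositions are taken to vanish at $\emptyset$. In the notation of Lemma \ref{lem:mom}, the $A$-marginal of $\tilde\mu$ on nonempty compositions is $\mu^*\le2\mu$. By \eqref{eq:chi}, $|\mu^*(\psi)-\mu(\psi)|\le C\|\psi\|_{L^2(\mu)}$. So for even $p$,
\begin{equation}\label{eq:ros}
\Bigl\|\sum_j\psi(A_j)-\mu(\psi)\Bigr\|_p\le C_p\bigl(\|\psi\|_{L^2(\mu)}+\|\psi\|_{L^p(\mu)}\bigr).
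\end{equation}

Define $\nu_\tau,T,p_\tau$ and $R$ from the $A_j$ as before. Put
\begin{gather*}
L_1=\one\{\text{no $x_j$ lies beyond $J_{k_1}$}\}\;e^{|\mu^*|-|\mu|}\prod_{\ell_j=0,\,A_j\ne\emptyset}\phi_{M(A_j)},\qquad L_2=e^{\Phi(T)-\bar\Phi(\bar T)},\\
L_3=\Bigl(1-\frac{C_0}n\sum_\tau\nu_\tau m^2\Bigr)^+\prod_{\ell_j\ge1}\min\Bigl\{1,\ \frac{\phi_{M(A_j)}\,c_{\ell_j}(A_j)}{\ww_{\ell_j}x_j^{3\ell_j/2}\,c_0(A_j)}\Bigr\}.
\end{gather*}
A factor of $L_3$ with $A_j=\emptyset$ is zero. Let $\cG$ be the $\sigma$-field generated by the $x_j$, $\ell_j$, $W(A_j)$ and $M(A_j)$. Then $L_1$ and $L_2$ are $\cG$-measurable.

\begin{Lemma}\label{lem:factors}
Each of $(1-L_1)^+$, $(1-L_2)^+$, $1-L_3$ and $(1-\E[L_3R\mid\cG])^+$ has $L^{4/3}$ norm at most $C(\eta_0+\eps)$.
\end{Lemma}

Given this lemma, the proposition is proved as follows.

\begin{proof}[Proof of Proposition \ref{prop:main}]
Compare Lemma \ref{lem:law} with Lemma \ref{lem:exc}(i). Without its indicator, $L_1$ is the density of the Poisson process of intensity $\mu$ with respect to that of intensity $\mu^*$, on configurations with no size above $k_1$. The factors in the product in $L_3$ are at most the ratios of the weights of the points with $\ell\ge1$. The first factor of $L_3$ is a lower bound for the probability of no defect. If $L_1>0$, the sizes $M(A_j)\ge k_0$ are exactly the rounded sizes that are at least $k_0$.

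Let $\mathcal E\in\cG$ be the event that the list of marked excursions is in $E$. We have shown that
\[
P_h(E)\ge\E[L_1L_2L_3R;\mathcal E]=\E\bigl[L_1L_2\,\E[L_3R\mid\cG];\mathcal E\bigr].
\]
For nonnegative numbers, $uvw\ge1-(1-u)^+-(1-v)^+-(1-w)^+$. Lemma \ref{lem:factors} and H\"older's inequality finish the proof, since $\eps\le n^{-1/3}h^{2/3}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:factors}}

\medskip\noindent\textbf{The factor $L_1$.} The indicator fails with probability $O(n^{-100})$. Otherwise, by \eqref{eq:chi},
\[
\log L_1=\sum_{\ell_j=0}\log\phi_{M(A_j)}-\mu^*(\log\phi)+O(\eta_0^2).
\]
By Lemma \ref{lem:mom}(ii) and \eqref{eq:chi}, this has $L^2$ norm at most $C\eta_0$.

\medskip\noindent\textbf{The factor $L_2$.} We have $qb\asymp n^{-1/3}$ and $q^2b^3\sigma^2=1$. Differentiating $G$ gives
\begin{gather*}
\partial_yG(h_1,0)=h_1+O(\eps s^2),\qquad\partial_y^2G(h_1,0)=\lambda+O(\eps s),\\
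\partial_y^3G(h_1,y)=-1+O(\eps^2+n^{-1/3}y).
\end{gather*}
Since $\partial_y^2\bar G(h_1,\bar y_1)\asymp-s$, it follows that
\[
y_1=\bar y_1+O(\eps s),\qquad\partial_y^2G(h_1,y_1)=\partial_y^2\bar G(h_1,\bar y_1)+O(\eps s).
\]
The same estimates at $h_0$, together with $G(h_0,0)=O(n^{-1/3})$, give $|y_0-\bar y_0|+|g(h_0)-\bar g(h_0)|\le Cn^{-1/3}$.

Put $u=T-y_1$ and $\bar u=\bar T-\bar y_1$. Write $T-\bar T=\sum_j(\psi_1+\psi_2)(x_j,A_j)$, where $\psi_1=W/b-M/a$ and $\psi_2=M/a-x$. Note that $|\psi_1|\le C(|M-\gamma W|+n^{-1/3}W)/a$. By Lemma \ref{lem:bridge}, \eqref{eq:Xi} and \eqref{eq:quant}, both functions have $L^p$ norms at most $C\sqrt{n\eps}/a\asymp\eps s^{-1/2}$ for $2\le p\le8$. By \eqref{eq:means} and the choice of $\phi_*$,
\[
\mu(\psi_1)+\tilde\mu(\psi_2)=(y_1-y_0)-(\bar y_1-\bar y_0).
\]
So \eqref{eq:ros} and Lemmas \ref{lem:mom}(ii) and \ref{lem:exc}(iv) give
\begin{equation}\label{eq:u}
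\|u-\bar u\|_8\le C\eps s^{-1/2},\qquad\|u\|_8+\|\bar u\|_8\le Cs^{-1/2}.
\end{equation}
Expanding $\Phi$ at $y_1$ and $\bar\Phi$ at $\bar y_1$,
\[
|\log L_2|\le C\bigl(n^{-1/3}+\eps su^2+s|u^2-\bar u^2|+\eps(1+|u|)|u|^3+|u^3-\bar u^3|\bigr).
\]
By \eqref{eq:u} this has $L^2$ norm at most $C\eps$.

\medskip\noindent\textbf{The factor $L_3$.} Let $\psi(A)=\sum_\tau\nu_\tau(A)m^2$. Lemma \ref{lem:bridge} and \eqref{eq:Xi} give $\mu(\psi)+\|\psi\|_{L^2(\mu)}\le Cn\eps$. So by \eqref{eq:ros} the first factor of $L_3$ is within $C\eps$ of one in $L^2$. By Lemma \ref{lem:mom}(i), some point has $\ell_j\ge1$ and $A_j=\emptyset$ with probability at most $C\int_0^{C/a}x^{3/2}d\bar\mu+Cn^{-100}\le C\eps^2$.

For the other points use Lemma \ref{lem:cycles}, the identity $q^2W^2W_2=(W/b)^3W_2/(\sigma^2W)$, and \eqref{eq:quant}. The factor of such a point is at least $1-|\phi_M-1|-\ell^2\mathcal D(A)$, where
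\[
\mathcal D=C\,\frac{|M-\gamma W|+\sqrt M+n^{-1/3}M+|W_2-\sigma^2W|}W+C\,\frac{W_4}{W^{3/2}} .
\]
The sum of the terms $|\phi_M-1|$ has $L^2$ norm at most $C\eta_0$, by Lemma \ref{lem:mom}(ii). For $p\in\{1,4/3\}$, Lemma \ref{lem:bridge} and H\"older's inequality give $\langle(M/W)^{3/2}\mathcal D^p\rangle_W\le C(W^{-1/2}+n^{-1/3})^p$. Since $x\le CM/a$,
\[
\int x^{3/2}\mathcal D^p\,d\tilde\mu\le C\sum_WW^{-1-p/2}\min(1,\eps^2W)\le C\eps^p .
\]
For nonnegative $U_j$, subadditivity of $t^{1/3}$ and H\"older's inequality give
\[
\E\Bigl(\sum_jU_j\Bigr)^{4/3}\le\E\sum_jU_j^{4/3}+\Bigl(\E\sum_jU_j\Bigr)^{2/3}\Bigl(\E\sum_{i\ne j}U_iU_j\Bigr)^{1/3}.
\]
Take $U_j=\ell_j^2\mathcal D(A_j)$. By Lemma \ref{lem:mom}(i), the right side is at most $C\eps^{4/3}$.

\medskip\noindent\textbf{The factor $R$.} We begin with an elementary bound. Let $p\le1/2$, $\nu\le N$ and $\xi=\nu-Np$. Then
\begin{equation}\label{eq:rho}
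\log\rho(N,p,\nu)\ge-\frac{\xi^2-\nu}{2N}-16\Bigl(p^2+\frac{p\xi^2}N+\frac{|\xi|^3}{N^2}\one\{\nu\ge2\}\Bigr).
\end{equation}
For $\nu\le1$, use $\log\rho\ge\nu p-Np^2/2-Np^3$ and $Np^3\le2p^2+4p\xi^2/N$. For $\nu\ge2$, use
\[
\sum_{j<\nu}\log(1-j/N)\ge\int_0^\nu\log(1-t/N)\,dt+\frac\nu{2N}.
\]
This gives $\log\rho\ge\nu/(2N)-N(1-p)f(v)$, where $v=\xi/(N(1-p))\in[-1,1]$ and $f(v)=(1-v)\log(1-v)+v\le(v^2+|v|^3)/2$.

Put $\xi_\tau=\nu_\tau-n_\tau p_\tau$ and $U=\sum_\tau(\xi_\tau^2-\nu_\tau)/(2n_\tau)$. Let $U'$ be the sum over $\tau$ of the last term $16(\cdots)$ of \eqref{eq:rho}. Consider the $\cG$-measurable event $\mathcal A=\{\sum_\tau p_\tau\le1/2\}$. On it $U\ge-1/2$, because $\nu-(\nu-t)^2\le2t$ for integers $\nu\ge0$ and $t\ge0$. Also $R\ge1-U-U'$ on $\mathcal A$. This follows from \eqref{eq:rho}, unless some $\nu_\tau>n_\tau$, in which case $U'\ge2$. As $0\le L_3\le1$, we obtain
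\begin{equation}\label{eq:Rsplit}
(1-\E[L_3R\mid\cG])^+\le\one_{\mathcal A^c}+\sum_\tau\frac{U_\tau^+}{2n_\tau}+\E\bigl[U'+\tfrac32(1-L_3)\bigm|\cG\bigr],
\end{equation}
where $U_\tau=\E[\xi_\tau^2-\nu_\tau\mid\cG]$.

Fix $\tau=(w,m)$ and put $\pi_\tau=n_\tau/n$ and $N_\tau=\eps n_\tau$. Write $\lesssim$ for an inequality up to a factor $Cm^{C'}$, where $C'$ is an absolute constant that does not depend on $d$. By (R1), $\pi_\tau\le C_0m^{-d}$ and $\eps\le n^{-1/12}\le Cm^{-d/12}$. So, if $d$ is large enough,
\begin{equation}\label{eq:sumtypes}
\sum_\tau m^{C'}(\eps+\pi_\tau)^{1/6}\le C .
\end{equation}
By \eqref{eq:u}, $\|p_\tau\|_8\lesssim\eps$. Markov's inequality and \eqref{eq:sumtypes} then give $\PP(\mathcal A^c)\le C\eps^{4/3}$.

Let $\zeta(A)=\nu_\tau(A)-W(A)\Pi(\tau)$ and $e(h,y)=p_\tau(h,y)-qbyw$. By \eqref{eq:means},
\[
\xi_\tau=\sum_j\zeta(A_j)-\mu(\zeta)+r_\tau,\qquad r_\tau=n_\tau\bigl(e(h_1,y_1)-e(h_1,T)-e(h_0,y_0)\bigr).
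\]
Since $\partial_ye=-qbw\,p_\tau(h,y)$, we have $|r_\tau|\lesssim n_\tau n^{-2/3}(1+s|u|+u^2)$. Hence $\|r_\tau\|_4\lesssim\sqrt{N_\tau\pi_\tau}$. Lemma \ref{lem:bridge}, \eqref{eq:Xi} and \eqref{eq:ros} now give $\E\xi_\tau^4\lesssim N_\tau+N_\tau^2$. Lemmas \ref{lem:bridge} and \ref{lem:mom}(i) give $\E(\nu_\tau)_j\lesssim N_\tau^j$ for $j\le4$. Use the first bound if $N_\tau\ge1$ and the second if $N_\tau<1$. In both cases
\begin{equation}\label{eq:xi}
\E[\xi_\tau^4;\nu_\tau\ge2]\lesssim N_\tau^2,\qquad\|\xi_\tau^2-\nu_\tau\|_2\lesssim N_\tau .
\end{equation}
Thus the term of $U'$ belonging to $\tau$ has $L^{4/3}$ norm $\lesssim\eps^{3/2}$. By \eqref{eq:sumtypes}, $\|U'\|_{4/3}\le C\eps$.

It remains to bound $U_\tau^+$. The bound \eqref{eq:xi} is not summable over the types, so we use the conditioning. Let $\zeta'$ and $\zeta''$ be the conditional means of $\zeta$ and of $\zeta^2-\nu_\tau$ under $\mu$, given $(W,M)=z$. By Mecke's formula,
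\[
\zeta'=W\Pi(\tau)\,\frac{\nabla_\tau P_W(z)}{P_W(z)},\qquad\zeta''=(W\Pi(\tau))^2\,\frac{\nabla_\tau^2P_W(z)}{P_W(z)} .
\]
So \eqref{eq:bridge} and Lemma \ref{lem:llt}(i) give $\langle|\zeta'|\rangle_W\lesssim\pi_\tau W^{1/2}$ and $\langle|\zeta''|\rangle_W\lesssim\pi_\tau^2W$. By Jensen's inequality and Lemma \ref{lem:bridge}, $\langle\zeta'^4\rangle_W\lesssim\pi_\tau W+(\pi_\tau W)^2$. H\"older's inequality then gives $\langle\zeta'^2\rangle_W\lesssim\pi_\tau W(W^{-1/3}+\pi_\tau^{1/3})$. By \eqref{eq:Xi},
\[
\mu(\zeta'^2)+\mu(|\zeta''|)\lesssim N_\tau(\eps+\pi_\tau)^{1/3}.
\]
Given $\cG$ the $A_j$ are independent, and the conditional variance of $\nu_\tau(A_j)$ exceeds its conditional mean by $\zeta''-\zeta'^2$. Therefore
\[
U_\tau\le\Bigl(\sum_j\zeta'(A_j)-\mu(\zeta')+r_\tau\Bigr)^2+\sum_j|\zeta''(A_j)| .
\]
By \eqref{eq:ros} and Lemma \ref{lem:mom}(i), $\E U_\tau^+\lesssim N_\tau(\eps+\pi_\tau)^{1/3}$. Interpolating with \eqref{eq:xi} gives $\|U_\tau^+\|_{4/3}\lesssim N_\tau(\eps+\pi_\tau)^{1/6}$. By \eqref{eq:sumtypes}, the middle term of \eqref{eq:Rsplit} has norm at most $C\eps$. This proves Lemma \ref{lem:factors}. \qed

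\section{Bounded-size rules at time $t^\lambda$}\label{sec:bsr}

\subsection{Reduction to the block graph}
Fix a small $\epsilon_0>0$, and put $t_0=t_c-\epsilon_0$ and $t_2=t_c+\epsilon_0$. Let $\mathcal U$ be the set of vertices that are large at time $t_0$. Obtain $H(t)$ from $\BS(t)$ by deleting the edges that are added after $t_0$ and have both ends in $\mathcal U$. The components of $H(t)$ are our blocks. The mass $m$ of a block is its number of vertices. Its weight $w$ is its number of vertices in $\mathcal U$, and we set $w=0$ before $t_0$.

Every vertex has the same class in $H(t)$ as in $\BS(t)$, so all rates are functions of the partition of $[n]$ into blocks. Condition on the history of this partition. The deleted edges then form a Poisson process. At time $t$ they give the graph of Section \ref{sec:block} on the blocks of positive weight, with
\[
q=Q(t)/n,\qquad Q(t)=\int_{t_0}^{t\vee t_0}\kappa_{\varpi\varpi}(\mathbf x(u))\,du .
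\]
Blocks of weight zero are components of $\BS(t)$. The edges of $H$ that fall inside an existing block form an independent Poisson process. Call a block defective if it contains such an edge. By \eqref{eq:rates} this has probability at most $t_2m^2/n$. A component without defective blocks has the same surplus in $\BS(t)$ as in the block graph.

Let $S_{ij}=n^{-1}\sum w^im^j$, summed over all blocks. Let $\bV(t)$ be the vector consisting of $Q(t)$, the $S_{ij}$ with $1\le i+j\le d$, and the frequencies $n_\tau/n$ of the types with $m\le K+2$.

\begin{Lemma}\label{lem:ode}
If $\epsilon_0$ is small, there is a bounded deterministic function $\bv$ on $[0,t_2]$, smooth on $(t_0,t_2]$, with the following properties. The event $\Gamma=\{\sup_{t\le t_2}|\bV(t)-\bv(t)|\le n^{-1/3}\}$ satisfies $\PP(\Gamma^c)\le Cn^{-1/3}$, and for $t\le t_2$,
\[
\E\bigl[|\bV(t)-\bv(t)|^2;\Gamma\bigr]\le Cn^{-1},\qquad\bigl|\E[\bV(t)-\bv(t);\Gamma]\bigr|\le Cn^{-2/3}.
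\]
In $\bv(t_c)$, the coordinate $Q$ and the frequencies of the three types in \textup{(R1)} are positive.
\end{Lemma}

\begin{proof}
Two blocks with classes $i,j$ and types $(w,m),(w',m')$ merge at rate
\begin{equation}\label{eq:merge}
n^{-1}(\kappa_{ij}\,mm'-\kappa_{\varpi\varpi}\,ww')\le2n^{-1}(mm'-ww').
\end{equation}
Sum over all pairs and subtract the diagonal. This shows that $\bV$ has drift $f(\bV)+O(S_{0,d+2}/n)$ for a polynomial map $f$, apart from a linear jump at $t_0$, where the weights are assigned. Let $\bv$ solve $\bv'=f(\bv)$ with the same initial value and the same linear jump.

Work first on a compact interval on which $\bv$ exists, and stop at the first time $\mathsf t$ with $|\bV-\bv|>1$. By log-convexity of $p\mapsto S_{0p}$, the drift of $S_{0p}$ is at most
\[
C\sum_{i=1}^{p-1}S_{0,i+1}S_{0,p-i+1}\le C_pS_{02}S_{0p}.
\]
So $\E S_{0p}(t\wedge\mathsf t)\le C_p$ for every $p$. The martingale part of $\bV$ has quadratic variation rate at most $CS_{0,2d+1}/n$. Doob's and Gronwall's inequalities give $\E\sup_{t\le\mathsf t}|\bV-\bv|^2\le C/n$.

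Next write $f(\bV)-f(\bv)=f'(\bv)(\bV-\bv)+O(|\bV-\bv|^2)$ and take expectations. The paths that have been stopped contribute at most $C\,\E\sup_{t\le\mathsf t}|\bV-\bv|^2$. Gronwall's inequality gives $|\E(\bV-\bv)(t\wedge\mathsf t)|\le C/n$. The three stated bounds follow from the inequalities of Chebyshev and Cauchy--Schwarz.

We must show that $\bv$ exists up to $t_2$. On its interval of existence it is the limit of $\bV$, so it inherits the drift inequalities. In particular it exists as long as its coordinate $S_{02}$ is bounded. Up to $t_0$ this coordinate is $s_2(t)$. After $t_0$ put $L=\epsilon_0^{-1/2}$, give each block the size $l=w+L(m-w)\ge m$, and let $\tilde S=n^{-1}\sum l^2$. Since $mm'-ww'\le ll'/L$, \eqref{eq:merge} shows that the drift of $\tilde S$ is at most $2\tilde S^2/L$. In the limit, $\tilde S(t_0)\le s_2(t_0)+KL^2\le(2\alpha+K)/\epsilon_0$, and $1/\tilde S$ decreases by at most $4\epsilon_0^{3/2}$ on $[t_0,t_2]$. So $\tilde S$ stays bounded if $\epsilon_0$ is small.

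Finally, each limiting frequency decays at most exponentially. By \eqref{eq:rates}, a type with positive frequency absorbs isolated vertices at a positive rate. So the sizes $K+1$ and $K+2$ have positive frequency at $t_0$, and the three types have positive frequency at $t_c$. Also $\kappa_{\varpi\varpi}\ge x_\varpi^2>0$ in the limit.
\end{proof}

The parameter $\chi=QS_{20}-1$ vanishes at $\bv(t_c)$. Indeed, if it were negative, domination by a subcritical branching process would give $\sum|\cC|^2=O_P(n)$ at time $t_c$. If it were positive, the blocks of mass below a large constant would form a supercritical inhomogeneous random graph with finitely many types. Such a graph has a component of linear size whp \cite[Theorem 3.1]{BJR}. Both conclusions contradict Theorem \ref{thm:bbw}.

The quantities $n^{-1/3}\hat\lambda$, $n^{-2/3}\hat a$ and $\hat\theta$ are smooth functions $\Lambda$, $\mathsf a$ and $\hat\theta$ of $\bV$ near $\bv(t_c)$, and $\Lambda(\bv(t_c))=0$. Define
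\[
\theta=\hat\theta(\bv(t_c)),\qquad a'=\mathsf a(\bv(t_c))\,n^{2/3},\qquad\lambda'=\alpha\beta^{2/3}\lambda\,(\Lambda\circ\bv)'(t_c).
\]
On $\Gamma$, the block graph at time $t^\lambda$ satisfies (R1)--(R3) with $a'$ in place of $a$, and the blocks of weight zero have fewer than $n^{2/9}$ vertices. By Lemma \ref{lem:ode} and Taylor's formula, $D=\hat\lambda-\lambda'$ satisfies
\begin{equation}\label{eq:shift}
|\E[D;\Gamma]|+\E[D^2;\Gamma]\le Cn^{-1/3}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:tv}}
We prove the theorem with $(a',\lambda')$ in place of $(a,\lambda)$ in the Brownian list, and identify these constants at the end. Until then we write $a$ for $a'$. The bound \eqref{eq:thr} is trivial for $k<n^{2/9}$. So fix $n^{2/9}\le k\le a$, and put $\delta=k/a$, $\eta_0=n^{-1/3}\delta^{-3/4}$, $P=P^k$ and $\bar P=\bar P^k$.

\medskip\noindent\textbf{Averaging over the blocks.} Let $\mathcal K_h$ be the kernel that deletes each term of size $j$ from a list independently with probability $e^{-hj/a}$. Let $h$ satisfy the condition of Proposition \ref{prop:main}, and put $\eta=Cn^{-1/3}(\delta^{-3/4}+h^{2/3})$. Write $\bar P_h$ for the law of the marked Brownian list at $\lambda'$, and $\bar P_h^{\hat\lambda}$ for that at $\hat\lambda$. Proposition \ref{prop:main} and Jensen's inequality give
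\[
P\mathcal K_h(E)\ge(z-\eta z^{1/4})^+,\qquad z=\E[\bar P_h^{\hat\lambda}(E);\Gamma].
\]
Changing $\lambda'$ to $\lambda'+D$ multiplies the law of the stopped path by
\[
e^{DB(\bar T)-D^2\bar T/2}\ge1+DB(\bar T)-D^2\bar T/2 .
\]
By \eqref{eq:shift}, the average of this over $\Gamma$ is at least $1-Cn^{-1/3}(1+|B(\bar T)|+\bar T)$. Lemma \ref{lem:exc}(iv) and $\E B(\bar T)^2=\E\bar T$ give $z\ge\bar P_h(E)-Cn^{-1/3}h^{1/2}\bar P_h(E)^{1/2}$. The function $(z-\eta z^{1/4})^+$ is nondecreasing, so
\begin{equation}\label{eq:annealed}
P\mathcal K_h(E)\ge\bar P_h(E)-C\eta\,\bar P_h(E)^{1/4}.
\end{equation}

\medskip\noindent\textbf{Removing the marks.} Let $\Delta=\dtv(P,\bar P)$ and $0<\varsigma\le1/16$. To prove \eqref{eq:thr} we may assume that $\bar P(z)>P(z)$ for all $z\in E$. Split $E$ into sets $E_i$, $i\ge1$, according to the least $i$ for which the list has at most $2^i\delta^{-3/2}$ terms. By Lemma \ref{lem:count}, $\bar P(E_i)\le C2^{-i}$. For $E_i$ we use the value of $h$ given by
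\[
e^{-h\delta/2}=\varsigma\,4^{-i}\delta^{3/2}.
\]
Then both $\eta$ and $h/a$ are at most $C\eta_0(i+\log(1/\varsigma))$.

A list in $E_i$ is left unchanged by $\mathcal K_h$ with probability at least $1/2$. A list outside $E_i$ can be moved into $E_i$ only if one of its first $\lfloor2^i\delta^{-3/2}\rfloor+1$ terms is deleted, and this has probability at most $2\varsigma2^{-i}$. Hence
\[
(\bar P-P)\mathcal K_h(E_i)\ge\tfrac12(\bar P-P)(E_i)-2\varsigma2^{-i}\Delta .
\]
By Lemma \ref{lem:exc}(iii), the same reasoning gives $\bar P_h(E_i)\le\bar P(E_i)+2\varsigma2^{-i}$. Lemmas \ref{lem:exc}(iii) and \ref{lem:count} also give
\[
\dtv(\bar P_h,\bar P\mathcal K_h)\le C(h/a)e^{-h\delta/2}\delta^{-3/2}=C(h/a)\,\varsigma4^{-i}.
\]
Combine these bounds with \eqref{eq:annealed} and sum over $i$:
\begin{align*}
(\bar P-P)(E)&\le4\varsigma\Delta+C\eta_0\sum_i\bigl(i+\log(1/\varsigma)\bigr)\bigl(\bar P(E_i)+\varsigma2^{-i}\bigr)^{1/4}\\
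&\le4\varsigma\Delta+C\eta_0\log(1/\varsigma)\,(\bar P(E)+\varsigma)^{1/8}.
\end{align*}
Taking $\varsigma=1/16$ and $E=\{\bar P>P\}$ gives $\Delta\le C\eta_0$. Then taking $\varsigma=\bar P(E)/16$ gives \eqref{eq:thr}.

\medskip\noindent\textbf{The $r$ largest components.} Let $k^{(j)}=\lceil2^{-j}r^{-2/3}a\rceil$ for $j\ge1$, and $k^{(0)}=\infty$. Split an event concerning the first $r$ terms according to the $j$ for which the $r$-th size lies in $[k^{(j)},k^{(j-1)})$. The $j$-th piece is determined by the terms of size at least $k^{(j)}$.

If $k^{(j)}\ge n^{2/9}$, this piece has Brownian probability at most $C2^{-9j}$ by Lemma \ref{lem:count}. So by \eqref{eq:thr} its Brownian probability exceeds its discrete one by at most $C\sqrt r\,n^{-1/3}2^{3j/4-j}$. The rest of the event has Brownian probability at most $\PP(X_r<Cn^{-4/9})\le C\sqrt r\,n^{-1/3}$, again by Lemma \ref{lem:count}. Summing over $j$ gives \eqref{eq:top}.

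\medskip\noindent\textbf{The constants.} Let $\varrho=\beta^{1/3}\mathsf a(\bv(t_c))$. By \eqref{eq:top} and Theorem \ref{thm:bbw}, $(\varrho X_i(\lambda'),Y_i(\lambda'))_{i\ge1}$ has the law of $\bZ(\lambda)$. The points of $\bZ(\lambda)$ with $Y_i=0$ have intensity $(2\pi)^{-1/2}x^{-5/2}e^{-F_\lambda(x)}$, by Lemma \ref{lem:exc}(ii). Letting $x\to0$ shows that $\varrho=1$, and then $F_{\lambda'}=F_\lambda$. So $a'=a$ and $\lambda'=\lambda$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
For this rule $t_c=\alpha=\beta=1$. Put $t=1+\lambda n^{-1/3}$. Let $n^{1/5}\le k\le\delta_0a$ with $\delta_0$ small, and keep the notation $\delta,\eta_0,P,\bar P$. Let $N$ be the number of terms $(j,0)$ with $k\le j<2k$, and let $\bar m=\bar P(N)\asymp\delta^{-3/2}$.

The mean number of tree components of size $j$ is
\[
e_j=\binom nj\,j^{j-2}\Bigl(\frac tn\Bigr)^{j-1}e^{-t(j-j^2/2n)}.
\]
Its Brownian counterpart is $\bar e_j=\int_{J_j}(2\pi)^{-1/2}x^{-5/2}e^{-F_\lambda(x)}dx$. By Stirling's formula, for $k\le j<2k$,
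\begin{equation}\label{eq:ER}
\frac{e_j}{\bar e_j}=\frac1t\Bigl(1-\frac{5(\theta-7/15)}{2j}+O(j^{-2}+\delta n^{-1/3})\Bigr).
\end{equation}
The mean number of ordered pairs of distinct trees of sizes $i=ax$ and $j=ay$ is $e_ie_j$ times
\[
\frac{(n)_{i+j}}{(n)_i(n)_j}\,e^{tij/n}=\exp\bigl(\lambda xy-xy(x+y)/2+O(n^{-1/3}xy)\bigr).
\]
By Lemma \ref{lem:exc}(ii), the Brownian factor is the same without the error term. In particular $N$ has variance $O(\bar m)$ under both laws.

If $\theta\ne7/15$, take $k=\lceil n^{1/4}\rceil$. The two means then differ by at least $c\bar m/k$, which is much larger than $\sqrt{\bar m}$. This contradicts \eqref{eq:thr}, so $\theta=7/15$.

Now let $\lambda\ne0$ and $f=(N-\bar m)/\sqrt{\bar m}$. By \eqref{eq:ER}, $|P(f)-\bar P(f)|\asymp\eta_0$. If $r/n^{2/3}\to\infty$, choose $k$ with $\eta_0\to\infty$ and $\bar m=o(r)$. Chebyshev's inequality and Lemma \ref{lem:count} then show that $\dtv(\bC_r,\bar\bC_r)\to1$.

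Suppose next that $k\ge n^{2/9}$. The formulas above show that the two variances of $N$ differ by $O(n^{-1/3}\bar m)$. So $|P(f^2)-\bar P(f^2)|\le C\eta_0$. By Lemma \ref{lem:mom}(ii), $\bar P(f^{20})\le C$. Hence \eqref{eq:thr} gives
\[
(\bar P-P)^+(f^2)\le C\eta_0\int_0^\infty\bar P(f^2>u)^{1/9}du\le C\eta_0 .
\]
Together these bounds give $|P-\bar P|(f^2)\le C\eta_0$. By the Cauchy--Schwarz inequality,
\[
c\eta_0^2\le\bigl(|P-\bar P|(|f|)\bigr)^2\le C\eta_0\,\dtv(P,\bar P).
\]
So $\dtv(P,\bar P)\ge c\eta_0$.

Finally let $r_0\le r\le n^{2/3}$ and $k=\lfloor a(L/r)^{2/3}\rfloor$, where $L$ is a large constant. Lists with fewer than $r$ terms are determined by the first $r$ terms of the full list. The other lists have $\bar P$-probability at most $C/L$. So by \eqref{eq:thr},
\[
\dtv(\bC_r,\bar\bC_r)\ge c\eta_0-C\eta_0L^{-1/9}\ge c'\sqrt r\,n^{-1/3}.
\]
For larger $r$ use the fact that the distance is nondecreasing in $r$. \qed

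\section{Coupling with the multiplicative coalescent}\label{sec:coup}

The lower bound in Theorem \ref{thm:process} is immediate. The graph has at most $n$ components, so the distance is at least $(\sum_{i>n}X_i^2)^{1/2}\ge\sqrt n\,X_{2n}$. Now apply Lemma \ref{lem:count}.

For the upper bound we first couple the states at $\lambda_1$. Let $k_0=\lceil n^{1/4}\rceil$. Write $(x_i,y_i)$ for the terms of $\bZ(\lambda_1)$ and $(x_i',y_i')$ for those of $\bZ^{(n)}(\lambda_1)$.

\begin{Lemma}\label{lem:init}
There are a coupling and an ordering of the ties among the $x_i'$ with the following properties. Whp, for every $i$, either $|x_i-x_i'|\le C/a$ and $y_i=y_i'$, or $x_i\vee x_i'\le Ck_0/a$. Moreover
\[
\sum_i|x_i^2-x_i'^2|=O_P(n^{-1/3}),\qquad\sum_{i\le n}(y_i+y_i')=O_P(k_0),\qquad\sum_{i>n}x_iy_i=O_P(n^{-2/3}).
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:thr} we can make the two lists of terms of size at least $k_0$ equal whp. This gives the first statement.

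By Lemma \ref{lem:count}, $x_n$ is of order $n^{-2/3}$ in probability. Lemma \ref{lem:mom}(i) then gives $\sum_{i\le n}y_i=O_P(\log n)$ and the last bound. Edges fall inside components of size less than $k_0$ at total rate at most $k_0$. So these components have total surplus $O_P(k_0)$.

It remains to prove the first bound. Let $a\tilde x_i$ be the rounded size of $x_i$ if this is at least $k_*$, and let $\tilde x_i=0$ otherwise. Then
\[
\E\sum_i|x_i^2-\tilde x_i^2|\le C\,\E\sum_ix_i\min(x_i,1/a)\le Cn^{-1/3}.
\]
Let $\tilde N_k$ and $N_k'$ count the terms of $(a\tilde x_i)$ and of $(ax_i')$ in $[k,k_0)$. Both sequences are decreasing and agree above $k_0$, so
\[
\sum_i|\tilde x_i^2-x_i'^2|\le2a^{-2}\sum_{k<k_0}k\,|\tilde N_k-N_k'| .
\]
We need the last sum to be $O_P(n)$. This is clear for the terms with $k<k_*$.

For $k\ge k_*$, Lemma \ref{lem:mom}(ii) shows that $\tilde N_k$ is within $C\sqrt n$ of $\sum_{k\le j<k_0}\bar\mu_0(J_j)$ in $L^1$. Changing $\lambda$ by a bounded amount changes this sum by $O(n^{1/3})$.

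For $N_k'$, condition on the blocks of Section \ref{sec:bsr} and assume $\Gamma$. Adding an edge changes $N_k'$ by at most two, so its variance is $O(n)$ by the Poincar\'e inequality. The exploration from a given block agrees with the branching process of Section \ref{sec:block} until the mass reaches $k_0$, except with probability $Cqk_0^2$. Count each component by summing $m_i/M$ over its blocks. The mean of $N_k'$ is then
\[
\sum_{k\le j<k_0}\mu_0[j]+O(k_0^2+nk^{-3}),
\]
where the last term accounts for blocks of weight zero. By Lemma \ref{lem:llt}(ii),
\[
\E\bigl[|\tilde N_k-N_k'|;\Gamma\bigr]\le C(\sqrt n+nk^{-3}+n^{2/3}k^{-3/2}).
\]
Multiplying by $k$ and summing over $k<k_0$ gives $O(n)$.
\end{proof}

Consider multigraphs with vertex masses. Write $S=\sum X^2$ and $R=\sum XY$, summed over the components, where $X$ is the mass and $Y$ the surplus. Say that one multigraph lies \emph{below} another on the same vertex set if its masses are no larger and its edges form a subset. The sums $\sum X^j$ and $\sum X^jY$, $j\ge1$, are monotone for this order. The next lemma extends \cite[Lemma 17]{Ald}.

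\begin{Lemma}\label{lem:sand}
If a multigraph with state $z^-$ lies below one with state $z$, then
\[
d^*(z,z^-)\le\sqrt{2(S-S^-)}+3(R-R^-).
\]
\end{Lemma}

\begin{proof}
Let a component $(X,Y)$ of the upper graph contain the components $(X_j,Y_j)$ of the lower one, with $X_1$ largest. Match it with $(X_1,Y_1)$, and match the others with $(0,0)$. Then
\[
\sum_{j\ge2}X_j^2\le(X-X_1)^2\le X^2-\sum_jX_j^2 .
\]
Also, since $X_j\le X-X_j$ for $j\ge2$ and $Y\ge\sum_jY_j$,
\[
\sum_{j\ge2}X_jY_j\le XY-\sum_jX_jY_j .
\]
Add these bounds over the components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:process}]
\textbf{Growth by small components.} Let $H'$ be the process obtained from $\BS$ by deleting every edge added after $t^{\lambda_1}$ whose ends are both large when it is added. Its large components never merge with each other. They absorb small components, and new ones are created. Those present at $\lambda_1$ keep their indices, and new ones receive the next indices, which are at most $n$.

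Let $x_i'(\lambda)$ be the size of the $i$-th large component of $H'$ divided by $a$, or zero if it does not yet exist. Put $\underline x_i=x_i'(\lambda_1)$ and $\overline x_i=x_i'(\lambda_2)$. A large component $\cC$ gains at most $K$ vertices at a time, at rate at most $2|\cC|$. New ones have at most $2K$ vertices and appear at rate at most $n$. The time interval has length $O(n^{-1/3})$. So, with expectations conditional on the states at $\lambda_1$,
\begin{equation}\label{eq:growth}
\E(\overline x_i-\underline x_i)\le C(n^{-1/3}\underline x_i+1/a),\qquad\sum_i(\overline x_i^2-\underline x_i^2)=O_P(n^{-1/3}).
\end{equation}

Only $O_P(1)$ edges ever fall inside components of size at most $K$. Whp none does so during our time interval, and no small component with a cycle merges during it. Thus the large components of $H'$ keep their initial surplus $\underline y_i$, which is zero for new ones. Discarding the small components changes $\bZ^{(n)}$ by at most $\sqrt{Kn}/a+O_P(1/a)=O_P(n^{-1/6})$ in $d^*$.

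\medskip\noindent\textbf{The sandwich.} Given $H'$, the deleted edges form a Poisson process. In the time scale $\lambda$ they join $i$ and $j$ at rate $\alpha\kappa_{\varpi\varpi}\,x_i'(\lambda)x_j'(\lambda)$, and loops appear at half the corresponding rate. By Lemma \ref{lem:ode}, whp $|\alpha\kappa_{\varpi\varpi}-1|\le C_2n^{-1/3}$ throughout, for a constant $C_2$. Put
\begin{align*}
x_i^-&=(1-C_2n^{-1/3})(x_i\wedge\underline x_i),&y_i^-&=y_i\wedge\underline y_i,\\
x_i^+&=(1+C_2n^{-1/3})(x_i\vee\overline x_i),&y_i^+&=y_i\vee\underline y_i .
\end{align*}
Construct four processes by thinning the same Poisson processes: the coalescent $\bZ$, the large components of $\BS$, and the coalescents started from $(x^-,y^-)$ and $(x^+,y^+)$. Whp the first two lie between the last two at all times.

Let $D_1=S^+-S^-$ and $D_2=R^+-R^-$. By Lemma \ref{lem:sand} it suffices to prove that
\begin{equation}\label{eq:goal}
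\sup_\lambda D_1=O_P(n^{-1/3}),\qquad\sup_\lambda D_2=O_P(n^{-1/6}).
\end{equation}
At $\lambda_1$, the bound on $D_1$ follows from Lemma \ref{lem:init} and \eqref{eq:growth}. By the same results, the conditional mean of $D_2(\lambda_1)$ is at most
\[
Cn^{-1/3}\sum_ix_iy_i+\frac{Ck_0}a\sum_{i\le n}(y_i+y_i')+2\sum_{i>n}x_iy_i=O_P(k_0^2/a)=O_P(n^{-1/6}).
\]

\medskip\noindent\textbf{Propagation.} Condition on the initial states and on $H'$, and keep only finitely many indices for the moment. In an augmented coalescent the drift of $S$ is $S^2-\sum X^4$, and that of $R$ is $SR-\sum X^3Y+\frac12\sum X^3$. The subtracted sums are monotone. Also
\[
\sum(X^+)^3-\sum(X^-)^3\le2\sqrt{S^+}\,D_1,
\]
because if three points are not all connected, then the first is separated from the second or from the third. So the drifts of $D_1$ and $D_2$ are at most
\[
(2S^-+D_1)D_1\qquad\text{and}\qquad S^+D_2+(R^-+\sqrt{S^+})D_1 .
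\]
Let $S$ and $R$ now refer to $\bZ$. Then $S^-\le S$, $R^-\le R$ and $S^+\le S+D_1$. Stop when $S+R>L$ or $D_1>1$. For a constant $C_L$, the stopped processes $e^{-C_L\lambda}D_1$ and $e^{-C_L\lambda}(D_1+D_2)$ are nonnegative supermartingales.

The maximal inequality for these supermartingales does not depend on the number of indices kept. It therefore passes to the infinite system, by monotone convergence of $S^\pm$ and $R^\pm$. Finally, $S+R$ is nondecreasing in $\lambda$, and its value at $\lambda_2$ is finite with a law that does not depend on $n$. Taking $L$ large proves \eqref{eq:goal}.
\end{proof}

\end{document}
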